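\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\title{\bf The Luminosity Needed to Tell an Unparticle Resonance from a $Z'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unparticle with a mass gap and a decay width produces a non-Breit-Wigner peak in the Drell-Yan spectrum. We determine the luminosity that is necessary and sufficient to distinguish this peak from ordinary resonances after Gaussian detector smearing. The result holds up to constant factors that are independent of the scaling dimension $1<d<2$, the coupling, the width and the resolution. For spin 1 the best-fit $\chi^2$ is of order $N\sin^2\pi d$, where $N$ is the number of signal events {\it outside} the smeared peak. One explicit $Z'$ fits this well in every analysis, and no fixed number of interfering resonances and contact interactions fits better by more than a constant factor. It follows that identification costs only a bounded multiple of the discovery luminosity, however weak the coupling. We prove the corresponding law for spin 0, where this multiple diverges for $d<3/2$. The coefficient is computed in closed form in two idealized limits.
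\end{abstract}

\section{Introduction and Background}

Georgi~\cite{georgi} proposed that the Standard Model (SM) might couple to a scale-invariant sector, whose excitations he called unparticles. Electroweak symmetry breaking can give such a sector a mass gap $\mu$~\cite{fox}, and SM loops then supply a width~\cite{width,delgado}. Unparticle exchange therefore produces a cusped peak, or unresonance, in the dilepton mass spectrum.

Rizzo~\cite{rizzo} asked whether the LHC could tell this peak from that of a $Z'$. He compared smeared unresonance spectra with those of a rescaled sequential $Z'$, for $\mu=1.2$ TeV and 300 fb$^{-1}$. He concluded that separation should be possible for cross sections within one or two orders of magnitude of the sequential one, but difficult in much of the parameter space. The comparison was made by inspecting benchmark spectra, without a fit or a test statistic. P\'erez-Victoria~\cite{pv} showed with Pad\'e approximants that a few ordinary particles can imitate unparticle signals at finite resolution, so a single $Z'$ is not the only alternative to be excluded. Related work includes $Z'$ models with continuously distributed mass~\cite{kras}, likelihood tests of the Unhiggs against the SM~\cite{unhiggs}, and Drell-Yan limits on gapped continua~\cite{arganda}. We know of no earlier bound, in either direction, on the luminosity needed to separate an unresonance from its best conventional imitation.

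In this paper we prove matching upper and lower bounds on that luminosity. They include SM interference, which matters even for an ordinary $Z'$~\cite{interf}. They hold whether the peak is much narrower or much broader than the resolution, and whether it stands far above the background or is buried in it. As we will see, the events in an unresolved peak can be imitated so well that the outcome is decided by the events around it.

\section{Analysis}

We adopt the model of Ref.~\cite{rizzo}. A spin-1 unparticle of dimension $1<d<2$ has the same vector coupling $c/\Lambda^{d-1}$ to all SM fermions,\footnote{This range of $d$ is phenomenological. A gauge-invariant primary vector operator of a unitary conformal theory has $d\geq3$~\cite{gir}.} and its inverse propagator is
\begin{equation}
U^{-1}=\frac{(\mu^2-\hat s-i0)^{2-d}}{X_d}+i\gamma\,\frac{c^2\hat s}{\Lambda^{2d-2}}\,.
\end{equation}
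Here $X_d<0$ is the usual normalization factor and $\gamma$ is the scaled width, called $\Gamma/\mu$ in that reference. Define
\begin{equation}
\nu=2-d,\quad \delta=d-1,\quad z=1+x=\frac{\hat s}{\mu^2},\quad
\alpha=\frac{(\Lambda/\mu)^{2d-2}}{c^2|X_d|},\quad \epsilon=\frac\gamma\alpha,\quad w=\epsilon^{1/\nu}.
\end{equation}
The exchange amplitude $\hat s c^2U/\Lambda^{2d-2}$ then equals $f/\gamma$, where
\begin{equation}
f=\frac{\epsilon z}{i\epsilon z-(-x)^\nu}\,,\qquad
|f|^{-2}=1+t^2+2\theta(x)\,t\sin\pi\nu\,,\qquad t=\frac{|x|^\nu}{\epsilon z}\,.
\label{f}
\end{equation}
Powers and logarithms of $-x$ are boundary values from $\Im x>0$. The intrinsic width of the peak is $w$. We assume $\epsilon\leq1$, so that the width does not exceed the mass.

Let $\Omega$ denote the other observables, such as the lepton angle and the pair rapidity, in a fixed bounded fiducial region. Let $x$ run over a compact interval $I\subset(-1,\infty)$ above the $Z$ pole, and fix $x_0>0$ with $[-7x_0,7x_0]\subset I$. At Born level, with the $Z$ width neglected, the differential cross section is
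\begin{equation}
R_U(x,\Omega)=n+2ha\Re f+h^2b\,|f|^2 .
\label{rate}
\end{equation}
The functions $n,a,b$ of $(x,\Omega)$ contain the parton densities, SM amplitudes, acceptance and K-factor. A bar will denote integration over $\Omega$. We normalize $\bar b(0)=\bar n(0)$, so that $h\propto1/\gamma$ is the peak amplitude in units of the SM amplitude.

We assume that $n,a,b$ and their first two $x$ derivatives are bounded, that $n$ and $b$ are bounded away from zero, and that $\bar n,\bar a,\bar b$ are analytic on $I$. We also assume $\sup a^2/nb<1$, which says that the SM and unparticle helicity amplitudes are not proportional. Two cases are treated together:
\begin{itemize}
\item Spin 1: $\bar a(0)\neq0$, and $\bar a$ is not a positive multiple of $z\bar b$.
\item Spin 0: $a=0$, since a scalar does not interfere with $\gamma$ or $Z$ exchange between massless fermions.
\end{itemize}
The model above belongs to the first case. For $\mu\gg M_Z$ the SM helicity amplitudes are $g^2T_3^qT_3^\ell+g'^2Y_qY_\ell$, so that $\bar a(0)\propto-(g^2+5g'^2){\cal L}_{u\bar u}+(g^2+g'^2){\cal L}_{d\bar d}<0$. For orientation, $g^2=0.42$, $g'^2=0.13$ and ${\cal L}_{u\bar u}=2{\cal L}_{d\bar d}$ give $\rho\equiv\bar a(0)/\bar n(0)\simeq-0.48$ and $h\simeq14/\gamma$.

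The detector records $K_\sigma*R$, where $R$ is set to zero outside $I$ and $K_\sigma$ is a Gaussian of standard deviation $\sigma$ in $x$. A $1\%$ mass resolution corresponds to $\sigma=0.02$. At integrated luminosity $L$ we measure the separation from another hypothesis $R$ by
\begin{equation}
\chi^2(R)=4L\int\Big(\sqrt{K_\sigma*R_U}-\sqrt{K_\sigma*R}\,\Big)^2dx\,d\Omega\,.
\label{chi}
\end{equation}
This Hellinger form reduces to the usual expected $\chi^2$ for small deviations, and it keeps a precise meaning at any statistics. The overlap $\int\sqrt{d{\sf P}\,d{\sf P}'}$ of the two Poisson processes is $e^{-\chi^2/8}$. Hence the sum of the two error probabilities is at least $1-\chi/2$ for every test, and at most $e^{-\chi^2/8}$ for the likelihood ratio test~\cite{lecam}. By Cauchy-Schwarz, the squared Hellinger distance cannot increase under smearing or binning, and it is subadditive when both spectra are split into components.

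Next we specify the alternatives. Fix an integer $m$ and a finite-dimensional space $V$ of analytic functions on $I$. We call an integrable $R\geq0$ {\it conventional} if
\begin{equation}
Q\bar R\in V\quad\hbox{for some real polynomial }Q\neq0\hbox{ of degree at most }m .
\label{conv}
\end{equation}
With $V$ spanned by powers of $x$ times parton luminosities, acceptances and SM amplitude factors, this covers the SM plus up to $m/2$ resonances. Their masses, widths, complex couplings and mixings are arbitrary: one takes $Q=\prod_j|x-x_j|^2$, with $x_j$ the complex poles. Contact interactions and finitely many linear parton-density nuisance parameters only enlarge $V$.

A tall peak hides its surroundings over somewhat more than one $\sigma$. We therefore define its radius $\sigma_*$ by
\begin{equation}
\sigma_*=\sigma\sqrt{1+\ln_+P}\,,\qquad
P=\frac{\int_{|x|<\sigma}(1+h^2|f|^2)\,dx}{\int_{\sigma<|x|<2\sigma}(1+h^2|f|^2)\,dx}\,,
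\end{equation}
where $\ln_+=\max(\ln,0)$. Since $P\leq1+h^2$, one has $\sigma\leq\sigma_*<3\sigma$ for $h\leq50$. Finally let
\begin{equation}
N=L\int_{x\in I,\ |x|>\sigma_*}\bar b\;W(h|f|)\,dx\,,\qquad
W(u)=\begin{cases}u^2&\hbox{spin 1},\\ u^4/(1+u^2)&\hbox{spin 0}.\end{cases}
\label{N}
\end{equation}
For spin 1, $N$ is the number of events that the last term of Eq.~(\ref{rate}) produces outside the peak. For spin 0 each of these events is weighted, in effect, by the local signal purity.

\medskip
\noindent{\bf Main result.} {\it There are positive constants $C_1,C_2,C_3$, independent of $d,\epsilon,h,\sigma$ and $L$, such that the following hold whenever $1<d<2$, $0<\epsilon\leq1$, $h>0$ and $0<\sigma_*\leq x_0$.

($i$) There is a single $Z'$ with $\chi^2\leq C_1N\sin^2\pi d$.

($ii$) Every conventional hypothesis has $\chi^2\geq C_2N\sin^2\pi d$, even if only the mass spectrum is used.

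($iii$) One test on the mass spectrum separates the unresonance from all conventional hypotheses at once, with error probabilities at most $C_3[1+\ln(x_0/\sigma)]/(N\sin^2\pi d)$.}
\medskip

The constants depend on $I,x_0,n,a,b$, and $C_2,C_3$ also on $m$ and $V$. For spin 0, ``$Z'$'' means an ordinary scalar resonance. Below, $\lesssim$, $\gtrsim$ and $\asymp$ denote relations that hold up to constants of this kind. From Eqs.~(\ref{f}) and (\ref{rate}),
\begin{equation}
|f|\asymp\frac{\epsilon}{\epsilon+|x|^\nu}\,,\qquad R_U\asymp1+h^2|f|^2\,,\qquad P\gtrsim1 .
\label{size}
\end{equation}
Put $k(u)=u+u^2$ for spin 1 and $k(u)=u^2$ for spin 0, so that $W\asymp k^2/(1+u^2)$. Note also that $W(pu)/W(u)$ lies between $p^2$ and $p^4$.

\medskip
{\it We first prove ($i$)} by constructing the $Z'$. Its rate $R_0$ is given by Eq.~(\ref{rate}) with $f$ replaced by a one-pole amplitude $f_0$. Wherever $|f_0|\lesssim|f|$ and $|f-f_0|\leq\eta|f|$, we have $|R_U-R_0|\lesssim\eta\,k(h|f|)$, and therefore
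\begin{equation}
\big(\sqrt{R_U}-\sqrt{R_0}\big)^2\leq\frac{(R_U-R_0)^2}{R_U}\lesssim\eta^2\,W(h|f|)\,.
\label{point}
\end{equation}

For $\nu<1/6$ a heavy $Z'$ suffices. Take $f_0=\epsilon z/(i\epsilon z-1+\nu x/X)$, with $X=\max_I|x|$. Then $|f_0|\lesssim\epsilon\lesssim|f|$ and
$$\eta\lesssim|(-x)^\nu-1+\nu x/X|\lesssim\nu\,(1+|\ln|x||)\,.$$
Moreover $W(h|f|)\lesssim|x|^{-2/3}W(h\epsilon)$. Integrating Eq.~(\ref{point}) gives $\chi^2\lesssim L\nu^2W(h\epsilon)\lesssim\nu^2N$, as required.

Now let $\nu\geq1/6$, so that $\sin\pi\nu\asymp\delta$. For any scale $\lambda$ we write
$$y=x/\lambda,\qquad \tau=\epsilon\lambda^{-\nu},\qquad u=h\tau,\qquad T=\tau z,\qquad \zeta=\lambda/\sigma ,$$
and we compare
\begin{equation}
f=\frac{T}{iT-(-y)^\nu}\qquad\hbox{with}\qquad f_0=\frac{T}{iT+y+iG}\,,\qquad G\geq0 .
\label{f0}
\end{equation}
This $f_0$ describes a $Z'$ of mass $\mu$, with the running SM width implied by its couplings and an additional constant width set by $G$.

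If $w\geq\sigma$ we choose $\lambda=w$ and $G=0$; in this case $P\asymp1$. If $w<\sigma$ we choose $\zeta^2=1+\frac18\ln_+P$, so that $\lambda\leq\sigma_*$, and we fix $G$ by matching the peak areas:
\begin{equation}
A(G)\equiv\int_{-1}^1|f_0|^2dy=\int_{-1}^1|f|^2dy\,.
\label{area}
\end{equation}
A solution exists because $|f|\leq|f_0|$ on $[-1,1]$ at $G=0$, while $A(G)$ decreases continuously to zero.

In both cases $\tau\leq1$ and $\sigma_*\lesssim\lambda\leq1$. Thus $|f|\gtrsim\tau$ on $\sigma_*<x<\sigma_*+x_0\lambda$, while $|f|\lesssim\tau$ for $|x|>\lambda$. It follows that
\begin{equation}
\lambda W(u)+\int_{|x|>\lambda}W(h|f|)\,dx\lesssim N/L\,.
\label{budget}
\end{equation}

We need $G$ to be small near $d=1$. Suppose $\delta\leq1/6$ and $w<\sigma$, and put $\beta=\tau^{2\delta/\nu}\in[\tau^{2/5},1]$. The weighted arithmetic-geometric mean inequality gives $|y|^{2\nu}\leq y^2/\beta+\delta\tau^2$. With $2t\leq1+t^2$, Eq.~(\ref{f}) then yields $|f|^{-2}\leq(1+C\delta)\beta^{-1}(1+y^2/T^2)$ for a constant $C$. Hence $A(0)/A(G)\leq(1+C\delta)/\beta$. On the other hand $A(G)\lesssim\tau^2/(\tau+G)$, and the region $|y|<\tau$ alone gives $A(0)-A(G)\gtrsim\tau G/(\tau+G)$. Combining these,
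\begin{equation}
G\lesssim\tau\Big(\frac{1+C\delta}{\beta}-1\Big)\lesssim\delta\,\tau^{3/5}(1+|\ln\tau|)\lesssim\delta\,\tau^{1/2}\qquad(\delta\leq1/6).
\label{G}
\end{equation}
The difference of the two amplitudes is controlled by
\begin{equation}
f-f_0=\frac{ff_0}{T}\big[y+(-y)^\nu+iG\big],\qquad
|y+(-y)^\nu|\leq\delta\,|\log(-y)|\max(|y|,|y|^\nu)\,.
\label{diff}
\end{equation}

Split the unsmeared spectra into the tails $|y|>1$ and the core $|y|\leq1$. In the tails $|f_0|\lesssim\tau/|y|\lesssim|f|$. For $\delta>1/6$ we use Eq.~(\ref{point}) with $\eta\lesssim1\lesssim\delta$. For $\delta\leq1/6$ we have $\eta\lesssim\delta(1+\ln|y|)$ and $W(h|f|)\lesssim|y|^{-5/3}W(u)$. Either way, Eq.~(\ref{budget}) shows that the tails contribute $\lesssim\delta^2N$ to $\chi^2$. If $w\geq\sigma$ the same holds for the core, where $|f|\asymp1$ and $\eta\lesssim\delta$.

There remains the core for $w<\sigma$. Here $f$ and $f_0$ can be very different, and we must use the smearing. We do so by comparing moments, a standard device for Gaussian mixtures~\cite{wy}. On the half-disc $|y|\leq1$, $\Im y\geq0$, both $-(-y)^\nu$ and $y+iG$ lie in the closed upper half-plane. Since $\lambda\leq x_0<1/7$, the phase of $iT$ is within $\arcsin(1/7)$ of $\pi/2$. Thus $f$ and $f_0$ are analytic inside the half-disc and continuous on it, with
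\begin{equation}
|f|\lesssim\frac{\tau}{\tau+|y|^\nu}\,,\qquad |f_0|\lesssim\frac{\tau}{\tau+|y|}\,,\qquad |f-f_0|\lesssim\delta\,\tau\,|y|^{-3/2}.
\label{disc}
\end{equation}
The last bound is immediate for $\delta>1/6$. Otherwise it follows from Eqs.~(\ref{G}) and (\ref{diff}), using $|f|\lesssim(\tau/|y|)^{1/2}$ in the term containing $G$.

Let $D=|f|^2-|f_0|^2$. We claim that for any twice differentiable $\psi$,
\begin{equation}
\Big|\int_{-1}^1\psi\,(f-f_0)\,dy\Big|\lesssim\delta\tau\|\psi\|,\qquad
\Big|\int_{-1}^1\psi D\,dy\Big|\lesssim\delta\tau^2\|\psi\|,
\label{mom}
\end{equation}
where $\|\psi\|=\max_{j\leq2}\sup|\psi^{(j)}|$. Expand $\psi$ about $y=0$. In the first integral, the constant term is bounded by moving the contour to the unit semicircle, and the remainder by Eq.~(\ref{disc}). In the second, the constant term vanishes by Eq.~(\ref{area}), and the quadratic remainder is bounded using $|D|\lesssim\delta\tau^2|y|^{-5/2}$.

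This leaves $\int yD\,dy$. Replace $z$ by $1+p\lambda y$, with $0\leq p\leq1$ and $G$ fixed; Eq.~(\ref{disc}) remains true. Both amplitudes satisfy $T\partial_T|f|^2=2|f|^2(1+\Im f)$, so
$$|\partial_pD|\lesssim|y|\,(|f|+|f_0|)\,|f-f_0|\lesssim\delta\tau^2|y|^{-3/2}.$$
We may therefore set $p=0$ at a cost $\lesssim\delta\tau^2$. At $p=0$ the function $|f_0|^2$ is even, and for $0<y<1$
$$0\leq|f(-y)|^2-|f(y)|^2\leq\frac{2t\sin\pi\nu}{(1+t^2)^2}\lesssim\frac{\delta\tau^3}{(\tau+y)^3}\,.$$
Multiplying by $y$ and integrating gives $\lesssim\delta\tau^2$. This proves Eq.~(\ref{mom}).

Apply it with $\psi$ equal to $K_\sigma(x-\lambda y)$ times $a(\lambda y,\Omega)$ or $b(\lambda y,\Omega)$, and put $\xi=x/\sigma$. The derivatives of $\psi$ up to second order are $\lesssim\sigma^{-1}\zeta^2e^{-0.45(\xi-\zeta y)^2}$, and $(\xi-\zeta y)^2\geq\frac89\xi^2-8\zeta^2$. The two smeared cores thus differ by $\lesssim\delta k(u)\,e^{4\zeta^2-0.4\xi^2}$. Events produced within $\sigma$ of the threshold make the smeared unresonance core $\gtrsim P(1+u^2)\,e^{-(|\xi|+1)^2/2}$. The contribution of the core to $\chi^2$ is therefore
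\begin{equation}
\lesssim L\sigma\,\frac{\delta^2k(u)^2}{1+u^2}\,\frac{e^{8\zeta^2}}{P}\int e^{-0.8\xi^2+(|\xi|+1)^2/2}d\xi\ \lesssim\ \delta^2L\lambda W(u)\ \lesssim\ \delta^2N ,
\end{equation}
by our choice of $\zeta$. This completes the proof of ($i$).

\medskip
{\it We now prove ($ii$).} Only mass spectra enter, so we drop the bars. The main step is to show that a conventional spectrum must fail at every scale. Let $\sigma\leq\lambda\leq x_0$ and $\tau\leq1/x_0$, and require $\lambda=x_0$ if $\nu<1/6$. We claim that for every conventional $R$ there is an interval $B$ in the shell $3\lambda<|x|<6\lambda$ with
\begin{equation}
\Big|\int_BK_\sigma*(R_U-R)\,dx\Big|\geq\Delta\equiv c_0\,\lambda\,k(u)\sin\pi\nu\,,
\label{shell}
\end{equation}
where $c_0>0$ is a constant.

Suppose not, and take a sequence of parameters and hypotheses along which the best possible $c_0$ tends to zero. Set $s=\sigma/\lambda$. The integrals of $K_s*(R_U-R)/[k(u)\sin\pi\nu]$ over intervals in $S=\{3<|y|<6\}$ then tend to zero uniformly. In particular this function tends to zero as a distribution on $S$.

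Put $(\beta_1,\beta_2)=(1,u)/(1+u)$ for spin 1 and $(0,1)$ for spin 0. Then $\beta_1+\beta_2=1$, and $\beta_1a(0)=0$ only if $\beta_1=0$. We have
\begin{equation}
E\equiv\frac{R_U-n}{k(u)}=2\beta_1a\Re F+\beta_2b\,|F|^2,\qquad F=\frac{z}{iT-(-y)^\nu}\,,
\end{equation}
with $a,b,z$ evaluated at $x=\lambda y$. For $y\neq0$ this is smooth in all the parameters, including at $\tau=0$, $\lambda=0$ and $\nu=0,1$. Pass to a subsequence on which $\nu,\lambda,s,\tau,\beta_1,\beta_2$ converge.

If $\nu$ tends to an endpoint $\nu_0\in\{0,1\}$, let $R_1$ be $R_U$ with $(-y)^\nu$ replaced by $(-y)^{\nu_0}$ at fixed $\tau$, and let $Q_1=T^2+y^{2\nu_0}$ be its denominator. Otherwise let $R_1=n$ and $Q_1=1$. Define
$$e=\frac{R_U-R_1}{k(u)\sin\pi\nu}\,.$$
At fixed $\tau$ one has $|f|\lesssim\tau(1+|y|^{-1})$ and $\partial_\nu f=(if^2-f)\log(-y)$. Therefore
\begin{equation}
|e|\lesssim(1+y^{-2})(1+|\ln|y||)\,.
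\label{dom}
\end{equation}
The pointwise limit $e_\infty$ is $\pm\pi^{-1}\partial_\nu E$ in the endpoint cases and $E/\sin\pi\nu$ otherwise, evaluated at the limiting parameters.

We have no control over the poles and residues of $R$, so we remove them with an annihilating polynomial, in the spirit of Prony's method. Let $\tilde Q$ be $y^2QQ_1$, normalized so that its coefficients as a polynomial in $y$ form a unit vector. Along a subsequence $\tilde Q\to\tilde Q_\infty\neq0$. By Eq.~(\ref{conv}), $\tilde Q(R-R_1)$ belongs, as a function of $x$, to a fixed finite-dimensional space $V'$. This space is spanned by $x^jV$ with $j\leq4$ and by $x^jn,x^ja,x^jb$ with $j\leq m+4$.

Multiplication by $\tilde Q$ can be carried out after smearing, through the Gaussian identity underlying Tweedie's formula~\cite{efron},
\begin{equation}
K_s*(y\varphi)=(y+s^2\partial_y)\,K_s*\varphi\,.
\end{equation}
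The operators $\tilde Q(y+s^2\partial_y)$ have bounded order and convergent coefficients. Applying them to our null sequence gives
\begin{equation}
K_s*(\tilde Qe)-K_s*v\to0\quad\hbox{as distributions on }S,\qquad v\in V' .
\label{lim}
\end{equation}
The first term converges, by Eq.~(\ref{dom}) and dominated convergence.

To handle the second, choose a basis $v_i$ of $V'$ with distinct vanishing orders $j_i$ at $x=0$. The functions $\lambda^{-j_i}v_i(\lambda y)$ are $\lesssim|y|^{j_i}$. They converge to linearly independent analytic functions on the limit $I_\infty$ of the intervals $I/\lambda$; these limits are monomials if $\lambda\to0$.

Now let $\varphi$ be locally integrable, of polynomial growth, zero outside $I_\infty$, and analytic inside it on each side of $y=0$. If $K_s*\varphi=0$ on $S$, then $\varphi=0$. For $s=0$ this is analytic continuation. For $s>0$ the function $K_s*\varphi$ is entire, so it vanishes everywhere, and a Fourier transform gives $\varphi=0$.

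This uniqueness property shows that the smeared limits of the basis functions are independent on $S$. Pairing Eq.~(\ref{lim}) with dual test functions then shows that the coefficients of $v$ in the rescaled basis converge. A second use of uniqueness gives $\tilde Q_\infty e_\infty=v_\infty$, with $v_\infty$ analytic. Hence {\it $e_\infty$ agrees, on both sides of $y=0$, with a single function meromorphic at $0$}. We exclude this in each case, with all parameters now at their limiting values.

(a) Let $0<\nu<1$ and $\tau>0$. Then $E$ is bounded near 0, so it would have to be analytic there. However, with $t=|y|^\nu/T$ and up to terms $o(|y|^\nu)$,
$$E(y)-E(0)=-\frac{2t}{\tau}\times\begin{cases}\beta_1a(0)&y<0,\\ \beta_1a(0)\cos\pi\nu+\beta_2b(0)\,\tau^{-1}\sin\pi\nu&y>0.\end{cases}$$
Both coefficients would have to vanish. This forces $\beta_1=\beta_2=0$, which is impossible.

(b) Let $0<\nu<1$ and $\tau=0$. If $\beta_2>0$, then $E\sim\beta_2b(0)|y|^{-2\nu}$ on both sides, whereas a pole with the same sign on both sides has order at least 2. If $\beta_2=0$, then $E$ is unbounded but $o(1/|y|)$. Neither behavior is meromorphic.

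(c) Let $\nu=0$ or 1. For $y<0$ we have $E=z(\beta_2bz-2\beta_1aq)/(q^2+T^2)$, with $q=|y|^\nu$. So $\partial_\nu E$ is a meromorphic function times $\ln|y|$, and that function must vanish identically:
\begin{equation}
\beta_1a\,(q^2-T^2)=\beta_2\,b\,z\,q\,.
\label{logc}
\end{equation}
For $\nu=1$ we have $q=-y$. The order $y^0$ gives $\beta_1\tau=0$, and the order $y^1$ then gives $\beta_2=0$. But then $\beta_1=1$ and the left side is not zero.

For $\nu=0$ we have $q=1$ and $\lambda=x_0$. If $\tau=0$, Eq.~(\ref{logc}) reads $\beta_1a=\beta_2zb$. If $\tau>0$, note that $e_\infty$ vanishes for $y<0$ and so must vanish for $y>0$. There the phase of $(-y)^\nu$ adds $-2\pi Tz(\beta_2bz-2\beta_1a)/(1+T^2)^2$ to $\partial_\nu E$, so $2\beta_1a=\beta_2zb$. Each of these relations contradicts our assumptions on $a$, for either spin. This proves Eq.~(\ref{shell}).

Next we bound the rate in a shell with $\lambda\geq\sigma_*$. Events produced at $|x|>\lambda$ contribute $\lesssim1+u^2$ to $K_\sigma*R_U$. Since $h|f|\lesssim\zeta u$ for $|x|>\sigma$, the integrated rate in $|x|<\lambda$ is $\lesssim(P\sigma+\lambda)(1+\zeta^2u^2)$. It reaches the shell with a weight $\lesssim\sigma^{-1}e^{-2\zeta^2}$, and $P\leq e^{\zeta^2}$. So the integrated smeared rate in the shell is $\lesssim\lambda(1+u^2)$, a bound that $\Delta$ also obeys. The single bin $B$ therefore contributes to $\chi^2$ at least a constant times
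\begin{equation}
\frac{L\Delta^2}{\lambda(1+u^2)}\asymp L\,\lambda W(u)\sin^2\pi\nu\,.
\label{one}
\end{equation}

We add these contributions over the disjoint shells with $\lambda_j=2^{-j}x_0\geq\max(\sigma_*,\min(w,x_0))$, $j\geq0$. All of them have $\tau\leq1/x_0$. Furthermore
\begin{equation}
N\lesssim L\sum_j\lambda_jW(u_j)\,.
\label{sum}
\end{equation}
Indeed, by Eq.~(\ref{size}) the $j$th term bounds the part of $N$ from $\lambda_j/2<|x|<\lambda_j$, and the first term also bounds the part from $|x|>x_0$. If any of the range $|x|>\sigma_*$ is left over, then the last scale has $\tau\geq1/2$, and its term bounds the rest. For $\nu<1/6$ only the shell $j=0$ is available. It suffices, because the $j$th term is then at most $2^{-j/3}$ times the first. Eqs.~(\ref{one}) and (\ref{sum}) prove ($ii$).

{\it For ($iii$)}, choose the available shell for which Eq.~(\ref{one}) is largest. Accept the unresonance if the count in every interval of this shell is within $L\Delta/2$ of its prediction. If the unresonance is present, Kolmogorov's maximal inequality bounds the probability of rejection by a constant times $\lambda(1+u^2)/(L\Delta^2)$. If a conventional hypothesis holds, the mean count in its bin $B$ is off by some $L\Delta'\geq L\Delta$, and the variance is $\lesssim L\lambda(1+u^2)+L\Delta'$. Chebyshev's inequality then gives the same bound on the probability of acceptance. There are at most $1+\log_2(x_0/\sigma)$ shells, so ($iii$) follows from Eq.~(\ref{sum}).

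\medskip
What does this imply for the luminosity? Let $L_{\rm id}$ be the luminosity at which the best conventional fit has $\chi^2=25$, for any fixed class that includes the single $Z'$. For an unresolved peak, $w\leq\sigma_*$, we have $h|f|\asymp\alpha^{-1}|x|^{d-2}$ throughout the range of Eq.~(\ref{N}). For spin 1 this gives
\begin{equation}
L_{\rm id}\asymp\frac{\alpha^2}{\sin^2\pi d}\Big(\int_{\sigma_*}^1x^{2d-4}dx\Big)^{-1}.
\label{L1}
\end{equation}
At fixed $d$ the dependence on the resolution is $\sigma_*^{3-2d}$ for $d<3/2$ and $1/\ln(1/\sigma_*)$ for $d=3/2$, and it is absent for $d>3/2$. For spin 0, when the tails lie below the background,
\begin{equation}
L_{\rm id}\asymp\frac{\alpha^4}{\sin^2\pi d}\Big(\int_{\sigma_*}^1x^{4d-8}dx\Big)^{-1},
\label{L0}
\end{equation}
and the transition moves to $d=7/4$.

Compare this with the discovery luminosity $L_{\rm disc}$, at which the SM alone has $\chi^2=25$. For spin 1, repeat the tail and core estimates with $f_0=0$ and $\eta=1$, now for any $\nu$. The bound on $f$ in Eq.~(\ref{disc}) gives $|\int\psi f\,dy|\lesssim\tau\|\psi\|$ and $\int|f|^2dy\lesssim\tau$. In the core estimate, $\delta k(u)$ is therefore replaced by $(1+h)u$. Hence $\chi^2({\rm SM})\lesssim(1+h^2)N$, and
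\begin{equation}
\frac{L_{\rm id}}{L_{\rm disc}}\lesssim\frac{1+h^2}{\sin^2\pi d}\qquad\hbox{(spin 1)}.
\label{r1}
\end{equation}
The peak amplitude $h$ does not depend on $c$ or $\Lambda$, so this bound is uniform in the coupling and the resolution.

For spin 0, fix $d<3/2$, $h$ and $\sigma$, and let $w\to0$. The bin $|x|<\sigma$ holds an excess $\gtrsim Lh^2w$ over a background $\lesssim L\sigma$, so $\chi^2({\rm SM})\gtrsim Lh^4w^2/\sigma$. Since $N\asymp Lh^4w^{4\nu}\sigma^{1-4\nu}$,
\begin{equation}
\frac{L_{\rm id}}{L_{\rm disc}}\gtrsim\Big(\frac\sigma w\Big)^{6-4d}\to\infty\qquad\hbox{(spin 0)}.
\label{r0}
\end{equation}

\medskip
The proof of ($ii$) uses compactness and gives no value for $C_2$. To indicate the size of $\kappa=\chi^2_{\rm min}/(N\sin^2\pi d)$, we solve two idealized problems in which a single resonance is fitted to the mass spectrum.

In the first there is no background and no smearing, the peak is narrow so that $z=1$, and $\delta\to0$. Put $x/w=\tan(\vartheta/2)$, which makes $\vartheta$ uniform on $(-\pi,\pi)$ for a Breit-Wigner. From Eq.~(\ref{f}) and the Fourier series of $\ln|\tan(\vartheta/2)|$ and $|\sin\vartheta|$,
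\begin{align}
\partial_\delta\ln|f|^2\Big|_{\delta=0}&=(1-\cos\vartheta)\ln\Big|\tan\frac\vartheta2\Big|-\frac\pi2\big(\sin\vartheta+|\sin\vartheta|\big)\nonumber\\
&=-\frac\pi2\sin\vartheta+2\sum_{j=1,3,\dots}\frac{\cos(j+1)\vartheta-\cos j\vartheta}{j}\,.
\end{align}
Refitting the normalization, mass and width removes the modes $1$, $\sin\vartheta$ and $\cos\vartheta$. The mean square of the remaining modes is $2(\pi^2/8)+2(\pi^2/8-1)$. Therefore
\begin{equation}
\chi^2_{\rm min}=\Big(\frac{\pi^2}{2}-2\Big)N\delta^2\,[1+o(1)]\,,\qquad\kappa\to\frac12-\frac2{\pi^2}\simeq0.30\,.
\end{equation}
At this order, $\chi^2=25$ at $d=1.1$ requires about 850 events even with a perfect detector.

The second problem describes a weak, unresolved spin-1 peak with $d<3/2$ and $\rho<0$, on a large flat background in an unlimited window. Take $\lambda=\sigma=\sigma_*$ and collapse $h^2|f|^2$ to a point of area $A_0$ in $y$, with $1\gg A_0\gg u$. The rest of the relative excess is the interference term $-2\rho u\Re(-y)^{-\nu}$. At frequency $\omega>0$ the Fourier transform of the excess is
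$$A_0+A_1\omega^{\nu-1},\qquad A_1=-\frac{2\pi\rho u\,e^{i\pi\nu/2}}{\Gamma(\nu)}\,.$$
A Breit-Wigner with free interference has the transform $Ce^{-p\omega}$, with $C,p$ complex and $\Re p\geq0$. By Parseval's identity,
$$\chi^2=\frac{L\bar n\sigma}{\pi}\int_0^\infty\big|A_0+A_1\omega^{\nu-1}-Ce^{-p\omega}\big|^2e^{-\omega^2}d\omega\,.$$
As $A_1/A_0\to0$ the best fit has $C/A_0\to1$ and $p\to0$. To leading order it therefore projects out the functions $1$ and $\omega$. This projection respects $\Re p\geq0$, because $\Re A_1>0$ and $\omega^{\nu-1}$ is decreasing. With $M_j=\frac12\Gamma(\frac{j+1}2)$ and $N=2L\bar n\sigma u^2/(2\nu-1)$, we find
\begin{equation}
\kappa=\frac{2\pi\rho^2(2\nu-1)}{\Gamma(\nu)^2\sin^2\pi\nu}
\Big[M_{2\nu-2}-\frac{M_2M_{\nu-1}^2-2M_1M_{\nu-1}M_\nu+M_0M_\nu^2}{M_0M_2-M_1^2}\Big].
\end{equation}
This gives $\kappa/\rho^2=0.22$ for $d\to1$, $0.55$ for $d=5/4$ and $2$ for $d\to3/2$. With $\rho\simeq-0.48$, reaching $\chi^2=25$ at $d=5/4$ takes about 400 signal events outside the peak.

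\section{Discussion and Conclusions}

We have shown that the best conventional fit to a smeared unresonance has $\chi^2\asymp N\sin^2\pi d$, uniformly in the dimension, coupling, width and resolution. When this quantity is small, no analysis of masses and angles can exclude a single $Z'$. When it is large, the mass spectrum alone excludes each model with a given number of resonances and contact interactions. This replaces the benchmark comparisons of Ref.~\cite{rizzo} by a necessary and sufficient condition, valid against a much larger class of alternatives.

The result changes the earlier picture in three ways. First, the total resonant cross section is not the figure of merit: for spin 1, fixed $d<3/2$ and $w\ll\sigma$, only a fraction of order $(w/\sigma_*)^{3-2d}$ of the signal events counts. Second, improving the resolution gains at most a bounded factor for fixed $d>3/2$ (spin 1) or $d>7/4$ (spin 0). Third, the two spins do not behave analogously. Interference keeps the identification of a vector unresonance within a fixed factor of its discovery at arbitrarily weak coupling, Eq.~(\ref{r1}), whereas a scalar can be discovered arbitrarily long before it is identified, Eq.~(\ref{r0}).

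The result has two limitations. We have not obtained numerical values for the constants in the general case, and $C_2$ should be expected to fall as more resonances are allowed, in view of Ref.~\cite{pv}. The event counts quoted above apply only to the two idealized problems. We have also worked at Born level with a known Gaussian response. Since the discriminating events lie outside the peak, an experimental analysis would have to control radiative and instrumental tails in that region.

\end{document}
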